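# EFFICIENT LOWER CONFIDENCE LIMITS FOR THE NUMBER OF CLASSES

Claude

*Autonomous unpublished manuscript*

In a nonparametric Poisson mixture model, the number of classes in a population admits lower confidence limits but no useful upper ones. We determine how accurate a lower limit can be. The key fact is that the efficient influence function of a finite mixture model has an expectation of one sign under all Poisson distributions. Consequently, maximum likelihood with too few components asymptotically underestimates the number of classes, for every mixing distribution with finite variance. A single lower confidence limit is constructed that is valid for all population sizes and all mixing distributions. At every finite mixture it attains the parametric information bound, so that nonparametric validity is asymptotically free. It is also asymptotically optimal, including the constant, at gamma, lognormal, inverse Gaussian and other smooth mixing distributions. No limit is optimal at all mixing distributions.

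**1. Introduction.** The species problem asks for the number $c$ of classes in a population when a sample reveals only some of them. Let $Y_i$ count the sampled individuals from class $i$. In the usual model, the $Y_i$ are independent Poisson variables whose means $\lambda_i$ are drawn from an unknown distribution $P$ on $(0,\infty)$, and only the positive $Y_i$ are seen. I. J. Good held that one can usually hope for no more than a lower bound to $c$ [3]. Mao and Lindsay [14] justified this view by showing that confidence intervals for $c$ must be one-sided. This leaves the question of which lower confidence limit is best, and of how much is lost by requiring it to be valid for all $P$.

Lower bounds have been obtained from moments [4, 5, 9, 14] and from linear programming [7, 13]. A conservative limit based on the Kolmogorov distance was given in [14], following Donoho [6]. Minimax rates are known when the class probabilities are bounded below [21], and worst-case guarantees for lower bounds without that restriction appear in [8]. Another literature fits finite mixtures by maximum likelihood [2, 15, 16, 20]. Such fits are efficient when the number of components is right. A one-component fit is known to be biased downward under heterogeneity (e.g., [2, 10]). We know of no corresponding result for several components, and of no limit that has been shown to be both nonparametrically valid and asymptotically most accurate.

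We will show that likelihood fits with too few components are always lower bounds. The inequality behind this fact leads to a limit that has guaranteed coverage for every $c$ and $P$. When $P$ has $k$ support points, it is asymptotically as accurate as the best limit that is given $k$ and need only be valid over $k$-point distributions. Thus, although there is no locally unbiased and informative estimator [14], one-sided inference retains the full parametric information. For a class of smooth $P$ containing the classical abundance models, the attainable accuracy is far worse, and the same limit attains it with the exact constant.

Section 2 sets out the model and the criterion of optimality. Likelihood lower bounds are developed in Section 3 and the information bound in Section 4. Section 5 presents the confidence limit and the main theorems. Examples follow in Section 6 and extensions in Section 7. The proofs are deferred to Section 8.

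**2. The mixture model.** Let $p_\lambda(x)=e^{-\lambda}\lambda^x/x!$. For a finite measure $G$ on $(0,\infty)$, let $g_G(x)=\int p_\lambda(x)\,dG(\lambda)$ and let $\chi(G)$ be the number of its support points. The data are the frequencies $n_x=\sum_{i=1}^c I(Y_i=x)$, $x\ge1$, with total $n$. The likelihood is

$$\frac{c!}{(c-n)!\prod_{x\ge1}n_x!}\;g_P(0)^{c-n}\prod_{x\ge1}g_P(x)^{n_x}.\tag{2.1}$$

Thus $n$ is binomial$(c,1-g_P(0))$. Given $n$, the positive counts are a sample from $f_Q=\int f_\lambda\,dQ$, where $f_\lambda$ is the zero-truncated Poisson density and $dQ\propto(1-e^{-\lambda})\,dP$. The odds that a class is missed are

$$\theta=\frac{g_P(0)}{1-g_P(0)}=\int(e^\lambda-1)^{-1}\,dQ(\lambda).$$

We use three results of [14] (Lemmas 2.1 and 4.1 and Theorem 4.2 there). First, $f_Q$ determines $Q$. Second, $\theta$ is lower semicontinuous in $f_Q$ for the Kolmogorov distance. Third, the moment bounds $\theta_k$ increase to $\theta$, reaching it at $k=\chi(P)$ if $\chi(P)<\infty$. They depend only on $f_Q(1),\dots,f_Q(2k)$ and can be defined by

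$$\{1-g_P(0)\}(\theta-\theta_k)=\min\int R^2(\lambda)e^{-\lambda}\,dP(\lambda),\tag{2.2}$$

where the minimum is over polynomials $R$ of degree at most $k$ with $R(0)=1$.

Fix $\alpha\in(0,1/2)$. A statistic $\hat c\in[0,\infty]$ is an *honest* lower limit if

$$\Pr\nolimits_{c,P}(\hat c\le c)\ge1-\alpha\qquad\text{for all }c\ge1\text{ and all }P.\tag{2.3}$$

As in [1], accuracy is measured by quantiles. For $\beta\in(\alpha,1)$, let $q_\beta(\hat c;c,P)$ be the lower $\beta$-quantile of the *shortfall* $c-\hat c$, and put

$$q_\beta^*(c,P)=\inf\{q_\beta(\hat c;c,P):\hat c\text{ is honest}\}.$$

The competitors in this infimum may be tailored to the true $c$ and $P$ and to $\beta$. An honest limit is *efficient at $P$* if

$$\lim_{c\to\infty}q_\beta(\hat c;c,P)/q_\beta^*(c,P)=1\qquad\text{for every }\beta\in(\alpha,1).$$

We write $\mathcal N$ for the standard normal distribution function, $z_\beta=\mathcal N^{-1}(\beta)$ and $z=z_{1-\alpha}$.

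**3. Likelihood lower bounds.** We will show that an underfitted mixture errs in only one direction.

The first two theorems hold for any power series family $p_\lambda(x)=a_x\lambda^x/a(\lambda)$ with $a_0>0$, where $\lambda>0$ lies inside the interval of convergence. This includes the binomial and negative binomial families. They also allow the fit to use only the frequencies $n_x$ with $x\in\mathcal X$, where $\mathcal X$ is any set of positive integers on which $a_x>0$.

Let $G$ be a finite measure with support points $\lambda_1,\dots,\lambda_k$, and let $\mathcal X$ have at least $2k$ elements. For functions on $\{0\}\cup\mathcal X$, put $\langle v,w\rangle=\sum v(x)w(x)g_G(x)$. The scores for the masses and locations of $G$ span

$$\mathcal S=\operatorname{span}\{p_{\lambda_j}(x)/g_G(x),\ xp_{\lambda_j}(x)/g_G(x):j=1,\dots,k\}.$$

Let $\iota(x)=I(x=0)/g_G(0)$, so that $\langle\iota,v\rangle=v(0)$, and let $s$ be the projection of $\iota$ on $\mathcal S$. We will see that $\iota\notin\mathcal S$. Define

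$$\sigma^2=\|\iota-s\|^{-2},\qquad u=\sigma^2(\iota-s),\qquad U(\lambda)=\sum_{x\ge0}u(x)p_\lambda(x),\tag{3.1}$$

with $u=0$ outside $\{0\}\cup\mathcal X$. Then $u(0)=1$, $u\perp\mathcal S$ and $\|u\|=\sigma$. By the Cauchy–Schwarz inequality, $u$ is the unique shortest function with the first two properties. Note that $1\in\mathcal S$, so $\sum u(x)g_G(x)=0$.

THEOREM 3.1. *$U(\lambda)\ge0$ for all $\lambda$, with equality only at $\lambda_1,\dots,\lambda_k$.*

The proof counts sign changes. Counts of this kind were used by Lindsay and Roeder [11] for mixtures fitted by moments.

The $k$-component fit to $P$ maximizes $\sum_{x\in\mathcal X}\{g_P(x)\log g_G(x)-g_G(x)\}$ over finite measures $G$ with $k$ support points. Maximizing first over the total mass recovers the expected conditional log likelihood. The score equations are

$$\sum_{x\in\mathcal X}\{g_P(x)-g_G(x)\}v(x)=0,\qquad v\in\mathcal S.\tag{3.2}$$

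THEOREM 3.2. *If $\sum_{x\in\mathcal X}xg_P(x)<\infty$ and $G$ solves (3.2), then*

$$g_P(0)-g_G(0)=\int U(\lambda)\,dP(\lambda)\ge0,$$

*with equality only if $G=P$.*

This applies to every stationary point, whether or not it is a maximum.

We now return to the Poisson family. A maximizer might degenerate, so we allow $\lambda\in[0,\infty]$, with $f_0$ the point mass at one and $f_\infty=0$. Let $\mathcal Q_k$ contain the distributions on $[0,\infty]$ with at most $k$ support points. Let $\tilde\theta_k\le\infty$ be the odds of a maximizer of $\sum_{x\ge1}n_x\log f_{Q'}(x)$ over $Q'\in\mathcal Q_k$. Let $\Theta_k$ be the set of odds of the maximizers over $\mathcal Q_k$ of

$$M(Q')=\sum_{x\ge1}f_Q(x)\log f_{Q'}(x).$$

THEOREM 3.3. *Let $\int\lambda^2dP<\infty$ and let $k\le\chi(P)$ be finite. As $c\to\infty$, the distance from $\tilde\theta_k$ to $\Theta_k$ tends to zero in probability. The set $\Theta_k$ is a compact subset of $(0,\theta)$ if $k<\chi(P)$, and equals $\{\theta\}$ if $k=\chi(P)$. If $\chi(P)=\infty$, then $\min\Theta_k\to\theta$ as $k\to\infty$.*

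The likelihood estimators $n(1+\tilde\theta_k)$ therefore estimate lower bounds to $c$, as the moment estimators do.

**4. The information bound.** We next bound the accuracy of all honest limits at a finite mixture.

Let $\chi(P)=k<\infty$. Write $u_P$ and $V(P)$ for $u$ and $\sigma^2$ in (3.1) when $G=P$ and $\mathcal X=\{1,2,\dots\}$. The function $-u_P$ is the efficient influence function for $c$ in the $k$-component model, and $cV(P)$ is the corresponding asymptotic variance.

THEOREM 4.1. *If $\chi(P)=k<\infty$, then*

$$\liminf_{c\to\infty}c^{-1/2}q^*_\beta(c,P)\ge(z+z_\beta)V^{1/2}(P).$$

*The bound remains true if (2.3) is required only for mixing distributions with exactly $k$ support points.*

In general, such a bound need not survive an enlargement of the model. Rieder [18] showed that a one-sided test that is optimal against a cone of alternatives can have size tending to one over a slightly enlarged null hypothesis. Theorem 3.1 excludes this here, because $\sum u_P(x)g_{P'}(x)\ge0$ for every $P'$.

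**5. Inference on $c$.** We construct the limit by inverting two tests of the hypothesis $c=t$, for each integer $t\ge\max(n,1)$. Put $\alpha_t=\alpha/(2+\log t)$.

The first is a Wald test, applied when a well-separated finite mixture fits the data. Let $\mathcal G_m$ contain the measures with between one and $m$ support points, whose locations and masses lie in $[1/m,m]$ and whose locations are at least $1/m$ apart. For $G\in\mathcal G_m$, define $u_{G,m}$ and $\sigma_{G,m}$ by (3.1) with $\mathcal X=\{1,\dots,2m\}$. Write $|g|_m=\max_{1\le x\le2m}|g(x)|$.

LEMMA 5.1. *There are constants $B_m\ge1$, with $B_{m+1}\ge2B_m$, such that for all $G,G'\in\mathcal G_m$,*

$$\sum_x|u_{G,m}(x)|\le B_m,\qquad\sigma_{G,m}\ge1/B_m,$$

$$\sum_x|u_{G,m}(x)-u_{G',m}(x)|+|\sigma_{G,m}-\sigma_{G',m}|\le B_m|g_G-g_{G'}|_m.$$

Let $m=m(t)$ be the largest integer with $B_m\le\log t$. Say that $G\in\mathcal G_m$ *fits* if $|n_x-tg_G(x)|\le t^{2/3}$ for $x=1,\dots,2m$. Define

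$$\hat c_G=n-\sum_{x\ge1}u_{G,m}(x)n_x,\qquad S_t=\sup_{G\text{ fits}}\frac{\hat c_G-t}{t^{1/2}\sigma_{G,m}},$$

with $S_t=-\infty$ if $m(t)$ does not exist or no $G$ fits. Here $\hat c_G$ is a one-step likelihood estimator of $c$. Let $\kappa_t$ be the smallest $\kappa\ge z$ such that $\Pr(S_t>\kappa)\le\alpha-\alpha_t$ for every population of $t$ classes with fixed means $\lambda_1,\dots,\lambda_t$.

The second is a goodness-of-fit test in the manner of [6, 14], with a weighted Hellinger distance. Setting $n_0=t-n$, let

$$H_t=\inf_G\sum_{x\ge0}\frac{[n_x^{1/2}-\{tg_G(x)\}^{1/2}]^2}{(x+1)(x+2)},\tag{5.1}$$

where $G$ ranges over all mixing distributions. With $\min\varnothing=\infty$, our limit is

$$\hat c_l=\min\{t\ge\max(n,1):S_t\le\kappa_t,\ H_t\le1/\alpha_t\}.$$

THEOREM 5.1. *The limit $\hat c_l$ is honest, even conditionally on $\lambda_1,\dots,\lambda_c$. Moreover, $\kappa_t\to z$, and $q_\beta(\hat c_l;c,P)=o(c)$ for every $P$.*

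Thus the ordinary normal critical value is asymptotically sufficient, uniformly over all populations.

THEOREM 5.2. *If $\chi(P)<\infty$, then $\hat c_l$ is efficient at $P$, and*

$$q_\beta(\hat c_l;c,P)\sim q_\beta^*(c,P)\sim(z+z_\beta)\{cV(P)\}^{1/2}.$$

We turn to continuous mixing distributions. Call $P$ *regular* if it has a density $\pi$ that is positive and continuously differentiable on some $(0,b_0)$, $b_0\le\infty$, and zero elsewhere, and if $\psi(\lambda)=\lambda\pi'(\lambda)/\pi(\lambda)$ satisfies, for some $A>0$,

$$\psi(\lambda)\le A(1+1/\lambda),\qquad\int e^{\psi(\lambda)/A}\,dP(\lambda)<\infty.\tag{5.2}$$

No moments of $\lambda$ are required. Let $D_c$ be the value of the linear program

$$D_c=c\,\sup_G\{g_P(0)-g_G(0)\},\tag{5.3}$$

where $G$ ranges over finite measures satisfying

$$|g_G^{1/2}(x)-g_P^{1/2}(x)|\le x\,c^{-1/2}\log c,\qquad x\ge1.\tag{5.4}$$

THEOREM 5.3. *If $P$ is regular, then $\hat c_l$ is efficient at $P$, and*

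$$q_\beta(\hat c_l;c,P)\sim q_\beta^*(c,P)\sim D_c,\qquad c^{1-o(1)}\le D_c=o(c).$$

In this case the best shortfall does not depend on $\alpha$ or $\beta$ to first order. It is the number of classes whose existence the data cannot establish. Some restriction on $P$ is unavoidable, as the last result shows.

THEOREM 5.4. *If an honest limit $\hat c$ is efficient at every finite mixture, then there is a $P$ for which*

$$\limsup_{c\to\infty}q_{1/2}(\hat c;c,P)/q_{1/2}^*(c,P)=\infty.$$

*In particular, no honest limit is efficient at every $P$.*

**6. Examples.** We consider three examples. In the first, $P$ is the point mass $\delta(\lambda_0)$. Then $\mathcal S$ consists of the linear functions, $s(x)=1+\lambda_0-x$, and

$$V(P)=\frac1{e^{\lambda_0}-1-\lambda_0},\qquad U(\lambda)=V(P)\{e^{\lambda_0-\lambda}-1-(\lambda_0-\lambda)\}.$$

Theorem 3.1 reduces to $e^y\ge1+y$.

The second concerns the moment estimator $n(1+\hat\theta_k)$ of [14], which is Chao's estimator [4] when $k=1$. If $\chi(P)=k$, it is asymptotically the likelihood fit to $n_1,\dots,n_{2k}$. Its asymptotic variance is $c\sigma^2$, with $\mathcal X=\{1,\dots,2k\}$ in (3.1) and $U(\lambda)=e^{-\lambda}\prod_j(1-\lambda/\lambda_j)^2$. This always exceeds $cV(P)$, since $u_P$ does not have finite support. As the support points coalesce at $\lambda$, the space $\mathcal S$ tends to the polynomials of degree less than $2k$. The $j$th orthonormal Charlier polynomial has square $\lambda^j/j!$ at zero, so

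$$\frac{\sigma^2}{V(P)}\to\Big\{\sum_{x\ge2k}p_\lambda(x)\Big\}\sum_{x=0}^{2k}\binom{2k}{x}^2\frac{x!}{\lambda^x}.$$

At $\lambda=2k$ this is about $2.1$, $6.3$ and $19.6$ for $k=1,2,3$, and it is unbounded in $k$. The moment bounds can therefore be arbitrarily inefficient even when $k$ is chosen correctly.

The third concerns (5.2). For gamma, Weibull, Lomax and log-logistic densities, $\psi$ is bounded above. For a lognormal density, $\psi$ is a decreasing linear function of $\log\lambda$. For a generalized inverse Gaussian density proportional to $\lambda^{\nu-1}e^{-a\lambda-b/\lambda}$, one has $\psi=\nu-1-a\lambda+b/\lambda$. All of these satisfy (5.2) for large $A$. By Jensen's inequality, so does any finite mixture of them.

**7. Discussion.** Theorems 3.1 and 3.2 cover capture–recapture studies with at least $2k$ occasions, where the counts follow a binomial mixture. The population size is then not identifiable [12]. Nevertheless, an interior $k$-class fit to the expected frequencies, as in the heterogeneity model of [16], never overstates it. The freedom to choose $\mathcal X$ shows that the fitted zero frequency remains a lower bound when abundant classes or unreliable singletons are left out of the fit.

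The coverage of $\hat c_l$ is a finite-sample property, whereas its efficiency is asymptotic and pointwise in $P$. The tuning sequences were chosen to keep the proofs short, and $\kappa_t$ is defined by a worst case for which we give no algorithm. By (8.3) below, replacing $\kappa_t$ by $z$ gives coverage at least $1-\alpha-o(1)$, uniformly in $P$. Good tuning for small populations remains to be studied.

**8. Proofs.** We use two classical facts [17, Part V, Chapter 1].

(Z1) For distinct $\lambda_j>0$ and polynomials $R_j$ having $N$ coefficients in all, not all zero, the function $x\mapsto\sum_jR_j(x)\lambda_j^x$ has at most $N-1$ real zeros.

(Z2) Inside its interval of convergence, a nonzero real power series has at most as many positive zeros, counted with multiplicity, as there are sign changes in its coefficients.

PROOF OF THEOREM 3.1. Every element of $\mathcal S$ has the form

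$$\frac{a_x}{g_G(x)}\sum_{j=1}^k(b_j+b_j'x)\lambda_j^x.\tag{8.1}$$

By (Z1), it cannot vanish on $\mathcal X$ unless all coefficients are zero. Hence $\iota\notin\mathcal S$. Because $p_{\lambda_j}/g_G$ is bounded, $u(x)=O(1+x)$, and the series $a(\lambda)U(\lambda)=\sum u(x)a_x\lambda^x$ converges throughout the parameter interval.

On $\mathcal X$, the function $u=-\sigma^2s$ has the form (8.1), so it has at most $2k-1$ sign changes there. Including $u(0)=1$, the coefficients of the series have at most $2k$ sign changes. On the other hand, $u\perp\mathcal S$ says that

$$\sum_xu(x)a_x\lambda_j^x=\sum_xxu(x)a_x\lambda_j^x=0,\qquad j=1,\dots,k.$$

Each $\lambda_j$ is thus a zero of multiplicity at least two. By (Z2), each multiplicity is exactly two and there are no other positive zeros. The series does not change sign, and it is positive at zero. □

PROOF OF THEOREM 3.2. Since $u=-\sigma^2s$ on $\mathcal X$, (3.2) gives $\sum_{x\in\mathcal X}u(x)\{g_P(x)-g_G(x)\}=0$. Using $u(0)=1$, $\sum ug_G=0$ and Fubini's theorem,

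$$g_P(0)-g_G(0)=\sum_{x\ge0}u(x)\{g_P(x)-g_G(x)\}=\int U\,dP.$$

If the integral vanishes, $P$ is concentrated on the $\lambda_j$, so $v=(g_P-g_G)/g_G$ belongs to $\mathcal S$. Then (3.2) forces $v=0$ on $\mathcal X$, and $P=G$ by (Z1). □

PROOF OF THEOREM 3.3. The set $\mathcal Q_k$ is weakly compact. The function $\log f_{Q'}(x)\in[-\infty,0]$ is continuous in $Q'$, so $M$ is upper semicontinuous. The moment condition gives $M(\delta(1))>-\infty$. The maximizers of $M$ therefore form a nonempty compact set. The sample maximizer approaches this set in probability, by Wald's consistency theorem [19, Theorem 5.14].

Let $Q^*$ be a maximizer and write $f^*=f_{Q^*}$. It has no mass at infinity, since removing that mass and renormalizing would increase $M$.

Suppose that $Q^*$ has fewer than $k$ support points. Moving a small mass to any $\lambda$ cannot increase $M$, so $\sum_xf_Q(x)f_\lambda(x)/f^*(x)\le1$. Integration with respect to $Q$ gives $\sum f_Q^2/f^*\le1$, and hence $f^*=f_Q$. The measures $\lambda^2(e^\lambda-1)^{-1}dQ$ and $\lambda^2(e^\lambda-1)^{-1}dQ^*$ then have the same moments. Integrating the square of a polynomial whose roots are the support points of $Q^*$ shows that $\chi(P)<k$, a contradiction. So $Q^*$ has exactly $k$ support points.

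Let $dG=\{1-g_P(0)\}(1-e^{-\lambda})^{-1}dQ^*$ on $(0,\infty)$. We may differentiate $M$ termwise in the weights and the positive locations, because the derivatives of $\log f^*(x)$ are locally $O(1+x)$.

Suppose that zero is a support point. Then $k\ge2$, since $M(\delta(0))=-\infty$. Stationarity in its weight gives $f^*(1)=f_Q(1)$, and the other stationarity equations reduce to (3.2) with the sum over $x\ge2$. Carry out the construction (3.1) for $G$ on $\{2,3,\dots\}$, with the count two in place of zero. The proof of Theorem 3.1 applies to the coefficients $a_{x+2}$. Because $\chi(P)>\chi(G)$,

$$0<\int U\,dP=\sum_{x\ge2}u(x)\{g_P(x)-g_G(x)\}=\sigma^2\Big\{\frac{f_Q(2)}{f^*(2)}-1\Big\}.$$

Now move the support point from zero to a small $\lambda$. We have $f_\lambda(1)=1-\lambda/2+o(\lambda)$ and $f_\lambda(2)=\lambda/2+o(\lambda)$. The terms $x=1,2$ of $M$ together increase at a rate proportional to $f_Q(2)/f^*(2)-1>0$, and the other terms increase as well. This is a contradiction.

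Hence $Q^*$ has $k$ support points in $(0,\infty)$, and $G$ solves (3.2) with $\mathcal X=\{1,2,\dots\}$. By Theorem 3.2, its odds $g_G(0)/\{1-g_P(0)\}$ are less than $\theta$ when $k<\chi(P)$. When $k=\chi(P)$, the only maximizer is $Q$. The odds are continuous on $\mathcal Q_k$ at any distribution with $k$ support points in $(0,\infty)$. This gives the compactness of $\Theta_k$ and the convergence of $\tilde\theta_k$.

Finally, let $\chi(P)=\infty$ and let finitely supported $Q_j$ converge weakly to $Q$. By dominated convergence,

$$\lim_jM\big((1-\varepsilon)Q_j+\varepsilon\delta(1)\big)\ge M(Q)+\log(1-\varepsilon).$$

Thus $\max_{\mathcal Q_k}M\to M(Q)$. By Pinsker's inequality, the fitted densities converge to $f_Q$ in total variation. Lower semicontinuity of $\theta$ gives $\min\Theta_k\to\theta$. □

From now on write $g=g_P$. When $\chi(P)<\infty$, write $V=V(P)$ and $Z_c=c^{-1/2}\sum_{i=1}^cu_P(Y_i)$. Under $(c,P)$, the variable $Z_c$ is asymptotically normal with mean zero and variance $V$.

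PROOF OF THEOREM 4.1. Fix $d>0$ and let $j=\lceil dc^{1/2}\rceil$. Since $1\in\mathcal S$, we have $\langle s,1\rangle=1$, and $\|s\|^2=\langle\iota,s\rangle=s(0)$. Thus $1-s$ is an element of $\mathcal S$ with mean zero and variance $s(0)-1$. It is the score at $\tau=0$ of a smooth path $P_\tau$ of $k$-point distributions through $P$. Let $P'=P_\tau$ with $\tau=dc^{-1/2}$, and let $g'=g_{P'}$.

With $n_0=c-n$, (2.1) shows that the likelihood ratio of $(c-j,P')$ to $(c,P)$ is

$$\Lambda_c=\Big\{g'(0)^{-j}\prod_{i=0}^{j-1}\frac{n_0-i}{c-i}\Big\}\prod_{i=1}^c\frac{g'(Y_i)}{g(Y_i)}.$$

Under $(c,P)$, a Taylor expansion shows that the logarithm of the factor in braces is

$$dc^{-1/2}\sum_i\{\iota(Y_i)-1\}-\frac{d^2}2\{\iota(0)-1\}+d^2\{s(0)-1\}+o_p(1).$$

Local asymptotic normality along the path [19, Theorem 7.2] shows that the logarithm of the other factor is

$$dc^{-1/2}\sum_i\{1-s(Y_i)\}-\frac{d^2}2\{s(0)-1\}+o_p(1).$$

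Because $\iota-s=u_P/V$ and $u_P(0)=1$, these add to

$$\log\Lambda_c=dZ_c/V-d^2/(2V)+o_p(1).\tag{8.2}$$

For any limit that is valid at $(c-j,P')$, the event $\{\hat c>c-j\}$ has probability at most $\alpha$ there. By (8.2) and the Neyman–Pearson lemma, uniformly over such limits,

$$\Pr\nolimits_{c,P}(c-\hat c<j)\le\mathcal N(dV^{-1/2}-z)+o(1).$$

The limit of the right side is less than $\beta$ whenever $d<(z+z_\beta)V^{1/2}$. □

PROOF OF LEMMA 5.1. For each $k\le m$, the masses and ordered locations range over a compact subset of an open set on which $u_{G,m}$ and $\sigma_{G,m}>0$ are smooth. By (Z1), the map $G\mapsto(g_G(1),\dots,g_G(2m))$ is one-to-one on $\mathcal G_m$, and its differential is one-to-one for each $k$. Its inverse is therefore Lipschitz on the image of each compact piece. The images for different $k$ are disjoint compact sets. This gives the inequalities, and the constants can be enlarged so that $B_{m+1}\ge2B_m$. □

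Write $\ell=\log c$. The following lemma describes the second test.

LEMMA 8.1. *For every $P$, $\Pr_{c,P}(c-\hat c_l\le D_c+\ell c^{1/2})\to1$ and $D_c=o(c)$.*

PROOF. Since $(a^{1/2}-b^{1/2})^2\le(a-b)^2/b$ and $\operatorname{var}(n_x)\le E(n_x)$, the sum in (5.1) at $(t,G)=(c,P)$ has mean at most one. It is at most $\ell$ with probability tending to one. On that event, suppose that $t=\hat c_l\le c$. For some $G$, the sum at $(t,G)$ is at most $2/\alpha_t=O(\ell)$. By the triangle inequality, $(t/c)G$ satisfies (5.4) for large $c$. The terms $x=0$ show that $t-n-tg_G(0)$ and $c-n-cg(0)$ are both $O((c\ell)^{1/2})$. Thus $c-t\le D_c+\ell c^{1/2}$ for large $c$.

Given $\varepsilon>0$, (2.2) provides a polynomial with $R^2(\lambda)=\sum v(x)\lambda^x/x!$, $v(0)=1$ and $\sum vg\le\varepsilon$. Every $G$ has $\sum vg_G\ge0$. Under (5.4),

$$g(0)-g_G(0)\le\varepsilon+\sum_{x\ge1}|v(x)|\,|g_G(x)-g(x)|=\varepsilon+o(1),$$

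uniformly in $G$. □

PROOF OF THEOREM 5.1. Consider $t$ classes with fixed means, and let $\bar g=t^{-1}\sum_ip_{\lambda_i}$. Taking $G$ in (5.1) to be the empirical distribution of the means gives $E(H_t)\le1$, as above. So $\Pr(H_t>1/\alpha_t)\le\alpha_t$. The constant $\kappa_t$ exists because $S_t$ is bounded above when $n\le t$ and $\Pr(S_t>\kappa)$ is right continuous. The true $t$ is thus rejected with probability at most $\alpha$, which proves honesty. Lemma 8.1 gives the last assertion.

To prove $\kappa_t\to z$, it suffices to show that

$$\limsup_{t\to\infty}\ \sup_{\lambda_1,\dots,\lambda_t}\Pr(S_t>\kappa)\le1-\mathcal N(\kappa),\qquad\kappa>0.\tag{8.3}$$

Suppress the index $m$, and write $B=B_m\le\log t$. By Chebyshev's inequality, the event

$$E=\{|n_x-t\bar g(x)|\le t^{3/5}\text{ for all }x\ge0\}$$

has probability at least $1-t^{-1/5}$. On $E$, every $G$ that fits lies in the nonrandom set $\mathcal A=\{G\in\mathcal G_m:|g_G-\bar g|_m\le2t^{-1/3}\}$. We may assume that $\mathcal A$ is nonempty. Fix $G_0\in\mathcal A$ and put

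$$W=\sum_{x\ge0}u_{G_0}(x)\{n_x-t\bar g(x)\},\qquad\Delta_G=\sum_{x\ge0}u_G(x)\bar g(x).$$

Theorem 3.1 gives $\Delta_G\ge0$. By Lemma 5.1, on $E$ and uniformly over $\mathcal A$,

$$t-\hat c_G=\sum_{x\ge0}u_G(x)n_x=t\Delta_G+W+O(Bt^{4/15}),$$

$$|\Delta_G-\Delta_{G_0}|\le4Bt^{-1/3},\qquad\sigma_G/\sigma_{G_0}=1+O(B^2t^{-1/3}).$$

If $\Delta_{G_0}>t^{-1/4}$, then $t\Delta_G\ge t^{3/4}/2$ on $\mathcal A$ for large $t$. Since $\operatorname{var}(W)\le B^2t$, it follows that $\Pr(S_t>0)\to0$.

Otherwise, $\sum u_{G_0}g_{G_0}=0$ gives $\bar g(0)-g_{G_0}(0)\le t^{-1/4}+2Bt^{-1/3}$. Therefore

$$\operatorname{var}(W)\le t\sum_xu_{G_0}^2(x)\bar g(x)\le t(\sigma_{G_0}^2+t^{-1/4}+4B^2t^{-1/3})=t\sigma_{G_0}^2\{1+o(1)\}.$$

On $E$, the inequality $S_t>\kappa$ implies $-W/(t^{1/2}\sigma_{G_0})>\kappa-o(1)$. The left side is a sum of independent centered variables bounded by $2B^2t^{-1/2}$, with total variance at most $1+o(1)$. The Lindeberg theorem, applied along subsequences on which the variance converges, gives (8.3). □

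PROOF OF THEOREM 5.2. We first show that $u_{P,m}\to u_P$ in $L^2(g)$. Truncate $u_P$ beyond $2m$. By (Z1), orthogonality to $\mathcal S$ can be restored by changing the values at $1,\dots,2k$ by $o(1)$. Minimality then gives $\limsup_m\|u_{P,m}\|\le\|u_P\|$. Since $u_{P,m}-u_P$ is orthogonal to both $\iota$ and $s$,

$$\|u_{P,m}-u_P\|^2=\|u_{P,m}\|^2-\|u_P\|^2\to0.$$

With probability tending to one, $n\ge c\{1-g(0)\}/2$ and $|n_x-cg(x)|\le c^{3/5}$ for all $x$. On this event, for large $c$ and every $t\in[n,c]$, the measure $G=(c/t)P$ belongs to $\mathcal G_{m(t)}$ and fits. It satisfies $u_{G,m}=u_{P,m}$, $t\sigma_{G,m}^2=c\sigma_{P,m}^2$ and $\hat c_G=c-\sum_iu_{P,m}(Y_i)$. Hence $S_t\le\kappa_t$ implies

$$c-t\le\sum_{i=1}^cu_{P,m(t)}(Y_i)+\kappa_tc^{1/2}\sigma_{P,m(t)}.$$

Because $B_{m+1}\ge2B_m$, the index $m(t)$ takes at most two values on $c^{1/2}\le t\le c$, and both tend to infinity. The variables $u_{P,m}(Y_i)$ are centered and $\kappa_t\to z$. Consequently,

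$$c^{-1/2}(c-\hat c_l)\le\max\{0,\ Z_c+zV^{1/2}+o_p(1)\}.$$

As $z+z_\beta>0$, this gives $\limsup c^{-1/2}q_\beta(\hat c_l;c,P)\le(z+z_\beta)V^{1/2}$. Theorems 4.1 and 5.1 complete the proof. □

For Theorem 5.3, we must turn any measure satisfying the loose constraints (5.4) into one that cannot be distinguished from $P$, while hardly changing its zero frequency. The high frequencies will be damped by a slight dilation and the low ones corrected by moment matching.

LEMMA 8.2. *Fix $b>0$. There is a constant $C$ such that the following hold for all $J\ge1$.*

*(i) Any numbers $v_0,\dots,v_J$ are the moments of orders $0,\dots,J$ of a signed density on $[b/2,b]$ bounded by $C^J\max|v_x|$.*

*(ii) If $\Xi$ is a finite measure on $(0,b]$ and $0<a\le b/2$, then its moments of orders $0,\dots,J$ are those of a signed density on $[a,b]$ bounded by $CJ^2\exp(CJa^{1/2})\,\Xi(0,b]$.*

PROOF. Let $L_0,\dots,L_J$ be the orthonormal Legendre polynomials on the interval, and let $\mathcal L$ be the linear functional with the prescribed moments. Take the density $\sum_j\mathcal L(L_j)L_j$. On the interval, $|L_j|\le C(j+1)^{1/2}$. In (i), the absolute coefficients of $L_j$ sum to at most $C^{j+1}$. For (ii), the standard Legendre polynomial of degree $j$ is bounded by $\{|y|+(y^2-1)^{1/2}\}^j$ when $|y|\ge1$. Hence $|L_j|\le C(j+1)^{1/2}\exp(Cja^{1/2})$ on $[0,b]$. □

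LEMMA 8.3. *Let $P$ be regular and let $G=G_c$ satisfy (5.4). For large $c$ there are finite nonnegative measures $G^*$ such that*

$$g(0)-g_{G^*}(0)=\{1-o(1)\}\{g(0)-g_G(0)\},\qquad c\sum_{x\ge1}\{g_{G^*}^{1/2}(x)-g^{1/2}(x)\}^2\to0.$$

PROOF. For a signed measure $\Psi$, write $\Psi[x]=\int\lambda^xd\Psi/x!$. Let $d\Phi=e^{-\lambda}dP$ and $d\Phi_1=e^{-\lambda}dG$, so that $\Phi[x]=g(x)$ and $\Phi_1[x]=g_G(x)$. Put $\Delta(x)=g_G(x)-g(x)$ and $d_x=x\ell c^{-1/2}$. Fix $b\in(0,b_0)$ and set

$$T=\ell^{0.7},\quad\varepsilon=\ell^{-0.8},\quad\eta=T\varepsilon=\ell^{-0.1},\quad J=\lceil\ell^{0.9}\rceil,\quad K=\lceil\ell\rceil.$$

Let $\mathcal D\Psi$ be the image of $\Psi$ under $\lambda\mapsto e^{-\varepsilon}\lambda$. Then $(\mathcal D\Psi)[x]=e^{-\varepsilon x}\Psi[x]$. Constants $C$ depend only on $P$ and $b$, and may change from line to line.

We first compare $\mathcal D\Phi$ with $\Phi$. The density $h(y)=e^y\pi(e^y)$ of $\log\lambda$ has $h'/h=1+\psi(e^y)$. Differentiating $e^{-Tw}h(y+w)$ in $w$ gives

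$$e^{-\eta}h(y+\varepsilon)-h(y)\le\xi(y):=\int_0^\varepsilon\{1+\psi(e^{y+w})-T\}_+\,h(y+w)\,dw.$$

Here the integrand is zero where $h=0$, and the inequality is trivial if $e^{y+\varepsilon}\ge b_0$. Let $\Xi$ be the measure under which $\log\lambda$ has density $\xi$. Since $e^{-\lambda}$ is decreasing and at most one,

$$e^{-\eta}\mathcal D\Phi\le\Phi+\Xi.\tag{8.4}$$

By (5.2), $\Xi$ has mass at most $Ce^{-T/A}$ and, for large $c$, is concentrated on $(0,b]$.

Next we define two corrections. By Lemma 8.2(ii), there is a signed measure $R_1$ on $[\ell^{-2/3},b]$ with $R_1[x]=\Xi[x]$ for $0\le x\le K$, whose density is bounded by $\exp(C\ell^{2/3}-T/A)$. Integrating the first inequality in (5.2) shows that the density of $\Phi$ on this interval is at least $\exp(-C\ell^{2/3})$. Hence $|R_1|\le o(\eta)\Phi$.

For $1\le x\le J$ and large $c$, we have $|\Delta(x)|\le3d_x$. By Lemma 8.2(i), there is a signed measure $R_2$ on $[b/2,b]$ with

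$$R_2[x]=e^{-\varepsilon x}\Delta(x)\quad(1\le x\le J),\qquad R_2[x]=0\quad(x=0\text{ or }J<x\le3J),$$

whose density is bounded by $C^JJ!\,c^{-1/2}=c^{-1/2+o(1)}$. Hence $|R_2|\le o(\eta)\Phi$.

Now put

$$\Psi=\Phi+e^{-2\eta}(\mathcal D\Phi_1-\mathcal D\Phi-R_2)+e^{-\eta}(\Xi-R_1),\qquad dG^*=e^\lambda d\Psi.$$

By (8.4), $\Psi\ge(1-e^{-\eta})\Phi-|R_1|-|R_2|\ge0$ for large $c$. Also $\Psi[0]=g(0)+e^{-2\eta}\Delta(0)$, which is the first assertion. For $x\ge1$,

$$|\Psi[x]-g(x)|\le e^{-\varepsilon x}|\Delta(x)|\,I(x>J)+|R_2[x]|\,I(x>3J)+\frac{2b^x}{x!}\,I(x>K).\tag{8.5}$$

Let $\omega_x(y)=\min\{y^2/g(x),|y|\}$. Then $\{\Psi[x]^{1/2}-g^{1/2}(x)\}^2\le\omega_x(\Psi[x]-g(x))$ and $\omega_x(y_1+y_2+y_3)\le9\sum_i\omega_x(y_i)$. It therefore suffices to show that $c\sum_x\omega_x$ tends to zero for each term of (8.5).

By (5.4), $|\Delta(x)|\le2d_xg^{1/2}(x)+d_x^2$, so $\omega_x(\Delta(x))\le9d_x^2$. The first term contributes at most

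$$9\ell^2\sum_{x>J}x^2e^{-\varepsilon x}\le C\ell^2\varepsilon^{-3}\exp(-\ell^{0.1}/2)\to0.$$

Because $g(x)\ge C^{-1}(b/2)^x/x!$ and $(3J)!\ge(J!)^3$, the second contributes at most

$$C^J(J!)^2\sum_{x>3J}(2b)^x/x!\le C^J/J!\to0.$$

The third contributes at most $2c\sum_{x>K}b^x/x!\to0$. These bounds also show that $G^*$ has finite mass $\sum_x\Psi[x]$. □

PROOF OF THEOREM 5.3. We first bound $D_c$ below. Let $J_0=\lceil2\ell/\log\ell\rceil$. By Lemma 8.2(i), there is a signed measure $R$ on $[b/2,b]$ with $|R|\le\Phi$, $R[0]=C^{-J_0}$ and $R[x]=0$ for $1\le x\le J_0$. For $x>J_0$ and large $c$, we have $|R[x]|\le b^x/x!\le1/c$. So $e^\lambda d(\Phi-R)$ satisfies (5.4), and $D_c\ge cC^{-J_0}=c^{1-o(1)}$. Lemma 8.1 now gives

$$q_\beta(\hat c_l;c,P)\le\{1+o(1)\}D_c,\qquad D_c=o(c).$$

For the matching bound, take $G$ attaining (5.3) to within one, and let $G^*$ be given by Lemma 8.3. The Cauchy–Schwarz inequality gives $\sum_{x\ge1}|g_{G^*}(x)-g(x)|=o(c^{-1/2})$. Let $w$ be the mass of $G^*$, $P'=G^*/w$ and $c'=\lceil cw\rceil$. Then

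$$c-c'=\{1+o(1)\}D_c=o(c),\qquad c'\{1-g_{P'}(0)\}=c\{1-g(0)\}+o(c^{1/2}).$$

The binomial laws of $n$ under $(c,P)$ and $(c',P')$ thus have means differing by $o(c^{1/2})$, and variances of order $c$ whose ratio tends to one. By the local limit theorem, their total variation distance tends to zero. The two zero-truncated densities have squared Hellinger distance $o(1/c)$. Hence the total variation distance between the conditional laws of the data also tends to zero, uniformly in $n\le c$.

It follows that, uniformly over honest limits, $\Pr_{c,P}(\hat c>c')\le\alpha+o(1)<\beta$. Therefore $q_\beta^*(c,P)\ge c-c'=\{1+o(1)\}D_c$. □

PROOF OF THEOREM 5.4. Fix $P$ with finite support and a point $\lambda_0$ outside its support. For $d>0$, take $j$, $P'$ and $\Lambda_c$ from the proof of Theorem 4.1. Let

$$E_c=\{c-\hat c<j\},\qquad F_c=\{\Lambda_c\le\gamma\},\qquad\log\gamma=d^2/(2V)-dzV^{-1/2}.$$

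By (8.2), the probability of $F_c$ tends to $\mathcal N(dV^{-1/2}-z)$ under $(c,P)$ and to $\alpha$ under $(c-j,P')$. Efficiency and Theorem 5.2 give $\liminf\Pr_{c,P}(E_c)\ge\mathcal N(dV^{-1/2}-z)$, while honesty gives $\Pr_{c-j,P'}(E_c)\le\alpha$. Thus

$$E_{c,P}[\{I(F_c)-I(E_c)\}(\gamma-\Lambda_c)]\le o(1).$$

The integrand equals $|I(F_c)-I(E_c)|\,|\gamma-\Lambda_c|$, and $\Lambda_c$ has a continuous limit law. So $E_c$ differs from $F_c$, and hence from $\{Z_c\le d-zV^{1/2}\}$, by an event whose probability under $(c,P)$ tends to zero.

Let $U$ correspond to $u_P$, put $\tau=dc^{-1/2}/U(\lambda_0)$, and let $P_c=(1-\tau)P+\tau\delta(\lambda_0)$. Since $\sum p_{\lambda_0}^2/g<\infty$, the law under $(c,P_c)$ is contiguous to that under $(c,P)$. By Le Cam's third lemma, $Z_c$ is then asymptotically normal with mean $d$ and variance $V$. Hence

$$\Pr\nolimits_{c,P_c}(c-\hat c<j)\to\alpha<1/2.\tag{8.6}$$

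For a competitor, define $v$ by $\sum v(x)\lambda^x/x!=\prod_i(1-\lambda/\lambda_i)^2$, where the product runs over $\lambda_0$ and the support of $P$. Let $B=\max|v(x)|$ and

$$\hat c_v=\min\Big\{t\ge\max(n,1):t-n+\sum_{x\ge1}v(x)n_x\ge-B(t/\alpha)^{1/2}\Big\}.$$

The mean of $v(Y_i)$ is nonnegative under every mixing distribution and zero under $P_c$. By Chebyshev's inequality, $\hat c_v$ is honest and

$$\Pr\nolimits_{c,P_c}\{c-\hat c_v\le B(2+\alpha^{-1/2})c^{1/2}\}\ge3/4.\tag{8.7}$$

The constant $B$ does not depend on $d$. Given $N$, take $d>NB(2+\alpha^{-1/2})$ and then $c\ge N$ large. For this fixed $c$, the probabilities in (8.6) and (8.7) are continuous in the mixing distribution for total variation. So $q_{1/2}(\hat c;c,\cdot)>Nq^*_{1/2}(c,\cdot)$ on a closed ball centered at $P_c$. This ball can be placed inside any given neighborhood of $P$, and its center again has finite support. Repeating the construction for $N=1,2,\dots$ gives nested closed balls with radii tending to zero. Their common point is the required mixing distribution. □

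## REFERENCES

[1] ARMSTRONG, T. B. and KOLESÁR, M. (2018). Optimal inference in a class of regression models. *Econometrica* **86** 655–683.

[2] BÖHNING, D. and SCHÖN, D. (2005). Nonparametric maximum likelihood estimation of population size based on the counting distribution. *J. Roy. Statist. Soc. Ser. C* **54** 721–737.

[3] BUNGE, J. and FITZPATRICK, M. (1993). Estimating the number of species: A review. *J. Amer. Statist. Assoc.* **88** 364–373.

[4] CHAO, A. (1984). Nonparametric estimation of the number of classes in a population. *Scand. J. Statist.* **11** 265–270.

[5] DALEY, T. and SMITH, A. D. (2016). Better lower bounds for missing species: Improved non-parametric moment-based estimation for large experiments. arXiv:1605.03294.

[6] DONOHO, D. L. (1988). One-sided inference about functionals of a density. *Ann. Statist.* **16** 1390–1420.

[7] EFRON, B. and THISTED, R. (1976). Estimating the number of unseen species: How many words did Shakespeare know? *Biometrika* **63** 435–447.

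[8] FERREIRA PINTO JR., R. and HARMS, N. (2026). Testing support size more efficiently than learning histograms. *TheoretiCS*, Article 10. arXiv:2410.18915.

[9] HARRIS, B. (1959). Determining bounds on integrals with applications to cataloging problems. *Ann. Math. Statist.* **30** 521–548.

[10] HWANG, W.-H. and HUGGINS, R. (2005). An examination of the effect of heterogeneity on the estimation of population size using capture–recapture data. *Biometrika* **92** 229–233.

[11] LINDSAY, B. and ROEDER, K. (1997). Moment-based oscillation properties of mixture models. *Ann. Statist.* **25** 378–386.

[12] LINK, W. A. (2003). Nonidentifiability of population size from capture–recapture data with heterogeneous detection probabilities. *Biometrics* **59** 1123–1130.

[13] MAO, C. X. (2006). Inference on the number of species through geometric lower bounds. *J. Amer. Statist. Assoc.* **101** 1663–1670.

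[14] MAO, C. X. and LINDSAY, B. G. (2007). Estimating the number of classes. *Ann. Statist.* **35** 917–930.

[15] NORRIS, J. L. and POLLOCK, K. H. (1998). Non-parametric MLE for Poisson species abundance models allowing for heterogeneity between species. *Environ. Ecol. Stat.* **5** 391–402.

[16] PLEDGER, S. (2000). Unified maximum likelihood estimates for closed capture–recapture models using mixtures. *Biometrics* **56** 434–442.

[17] PÓLYA, G. and SZEGŐ, G. (1976). *Problems and Theorems in Analysis II*. Springer, New York.

[18] RIEDER, H. (2014). One-sided confidence about functionals over tangent cones. arXiv:1412.1701.

[19] VAN DER VAART, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.

[20] WANG, J.-P. Z. and LINDSAY, B. G. (2005). A penalized nonparametric maximum likelihood approach to species richness estimation. *J. Amer. Statist. Assoc.* **100** 942–959.

[21] WU, Y. and YANG, P. (2019). Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Ann. Statist.* **47** 857–883.
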